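\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Gs}{\Gamma^{\star}}
\newcommand{\hor}{\mathfrak{hor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HZ}{H\!Z}
\newcommand{\wF}{\widehat{F}}
\newcommand{\wad}{\widetilde{\varpi}}
\newcommand{\wom}{\widehat{\omega}}
\newcommand{\wTh}{\widehat{\Theta}}
\newcommand{\grten}{\mathbin{\widehat{\otimes}}}
\newcommand{\Dur}{{\DJ}ur{\dj}evi\'c}

\begin{document}
\title[The Quantum Weil Homomorphism]{The Weil Homomorphism\\
Of Quantum Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of \Dur's theorem that a quantum principal bundle
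has a Weil homomorphism which does not depend on the connection.
Arbitrary connections and regular connections are treated by the same
argument. In the regular case the domain is identified with the braided
invariant polynomials, and the classes are obtained in the cohomology of
the graded centre. The ideal defining the regular universal algebra is
recognized as the kernel of one homomorphism, which replaces the
calculations with its generators. Covariant derivatives and the Bianchi
identity are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Classical Weil theory turns the curvature of a connection into cohomology
classes of the base, and its basic theorem says that these classes do not
depend on the connection \cite{KN}. The counterpart of this theorem for
quantum principal bundles is the central result of \Dur's paper
\cite{D3}, which builds on \cite{D1,D2} and is surveyed in \cite{D4}.

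The theorem has two levels. For arbitrary connections it gives a
homomorphism $W\colon H(\daleth)\to H(M)$, where $\daleth$ is the
invariant part of a free differential algebra $\Omega$
(\cite{D3}, Proposition~3.10). For regular and multiplicative connections,
$\Omega$ is replaced by a quotient $\Omega_*=\Omega/\K$. The domain then
becomes the algebra $I(\Sigma)$ of braided invariant polynomials, and the
values lie in the cohomology $\HZ(M)$ of the graded centre
(\cite{D3}, Lemmas~3.1, 3.13, 3.14 and Proposition~3.15). The purpose of
this paper is to give a simpler proof of both levels. They appear below as
Theorems~\ref{thm:gen} and~\ref{thm:reg}.

At the first level, the existing proof constructs a twisted derivation
$L$, for which a homotopy formula and a covariance property have to be
verified. At the second level, the generators of $\K$ are differentiated
one by one, using the Bianchi identity and the commutation rules, and the
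structure of $\Omega_*$ is obtained by the methods of \cite{D2}. The
operator $L$ does not pass to $\Omega_*$, as we show in Section~4. So at
this level the independence of the connection relies on a second argument,
that of \cite[Theorem~5.3]{D2}.

Our proof rests on two observations. First, two connections on $P$
are the ends of one connection on a cylinder over $P$. The existence part
of the theorem, applied to the cylinder, therefore contains the
independence part, at both levels. Second, $\K$ is the kernel of a
covariant *-homomorphism $\Psi$, obtained by acting with the group and then
setting the connection equal to zero. This gives the covariance and the
*-invariance of $\K$ together with the structure of $\Omega_*$. It also
reduces the $d$-invariance of $\K$ to a check in which all terms containing
the connection may be discarded. The first observation removes $L$ and its
identities. The second, which accounts for most of the saving, removes the
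calculations of the regular case.

Both observations have classical models. The cylinder argument is a
textbook device; for Lie algebras acting on differential algebras see
\cite{GS,Me}. Free noncommutative Weil algebras, in settings different from
the present one, are studied in \cite{AM,Cr,DL}. The map $\Psi$ imitates
the passage from the Weil model to the Cartan model \cite{Ca,MQ,Ka}, and
the parity argument for closedness goes back to Cartan. The top-degree
argument in Lemma~\ref{lem:grad} is taken from \cite{D2}. What is
contributed here is the use of these devices, and of $\Psi$ in particular,
for bicovariant calculi. Apart from the standard facts listed below, the
proofs are self-contained. The spectral sequence, the comparison of the two
levels and the Chern character are separate topics of \cite{D3}, and we do
not treat them.

The paper is arranged as follows. Section~2 contains the definitions.
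In Section~3 we prove the general theorem, describe $\Omega_*$, and prove
the regular theorem. Section~4 relates the argument to some neighbouring
statements of \cite{D3}. The rest of this introduction fixes the quantum
group notation, and lists the facts that we take from \cite{W} and
\cite[Appendix~B]{D1}.

Algebras are complex and unital, and homomorphisms preserve units. In a
graded-differential *-algebra we have
$(xy)^*=(-1)^{\partial x\partial y}y^*x^*$ and $d(x^*)=(dx)^*$.

Let $G$ be a compact matrix quantum group with Hopf *-algebra
$(\A,\phi,\epsilon,\kappa)$. Let $\Gamma$ be a bicovariant first-order
*-calculus over $G$, and let $V=\Gamma_{inv}$ be its left-invariant part.
For $\vartheta\in V$ we always write the adjoint action as
$\varpi(\vartheta)=\sum_k\vartheta_k\otimes c_k$. It is hermitian, and we
extend it multiplicatively to the tensor algebra $V^\otimes$. The formula
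$\eta\circ a=\kappa(a^{(1)})\eta a^{(2)}$ makes $V$ a right $\A$-module, and
\begin{equation}\label{comm}
\eta a=a^{(1)}(\eta\circ a^{(2)})
\end{equation}
holds in $\Gamma$. The braid operator
$\sigma(\eta\otimes\vartheta)=\sum_k\vartheta_k\otimes(\eta\circ c_k)$
commutes with the adjoint action and satisfies $\sigma{*}\sigma={*}$.
Therefore $\varpi$ and $*$ pass to the braided symmetric algebra
$$\Sigma=V^\otimes\big/\bigl(\mathrm{im}(\id-\sigma)\bigr),$$
in which $V$ is given degree $2$. Its $\varpi$-invariant part is denoted by
$I(\Sigma)$.

The higher-order calculus $\Gs$ may be the universal envelope
$\Gamma^\wedge$, the braided exterior algebra $\Gamma^\vee$, or any of the
intermediate calculi allowed in \cite{D3}. It is a graded-differential
*-algebra beginning with $\A\oplus\Gamma$, and it has the following two
properties.

\smallskip
(a) The coproduct extends to a coassociative homomorphism
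$\widehat{\phi}\colon\Gs\to\Gs\grten\Gs$ of graded-differential *-algebras.
Its counit is $\epsilon$, extended by zero, and
$\widehat{\phi}(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta$ for
$\vartheta\in V$.

\smallskip
(b) The left-invariant forms constitute a graded-differential *-subalgebra
$\Lambda=V^\otimes/S$, where $S$ is a graded ideal lying in degrees $\geq2$.
The product map $\A\otimes\Lambda\to\Gs$ is bijective.

\smallskip
We define $p\colon\Gs\to\Lambda$ by $p(a\eta)=\epsilon(a)\eta$. As in
\cite{D3}, we fix an embedded differential. This is a hermitian intertwiner
$\delta\colon V\to V\otimes V$ which lifts $d\colon V\to\Lambda^2$. It is
not needed for Theorem~\ref{thm:gen}.

\section{Conceptual Framework}

Only the covariance of the calculus on the bundle will matter, so we
isolate this property.

\begin{defn}
A {\it $G$-algebra} is a graded-differential *-algebra $E$ with a
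homomorphism $\wF\colon E\to E\grten\Gs$ of graded-differential *-algebras
such that
$$(\wF\otimes\id)\wF=(\id\otimes\widehat{\phi})\wF,\qquad
(\id\otimes\epsilon)\wF=\id.$$
An element $x$ is {\it horizontal} if $\wF(x)\in E\otimes\A$, and
{\it basic} if $\wF(x)=x\otimes1$.
\end{defn}

The basic elements form a graded-differential *-subalgebra. The horizontal
elements form a graded *-subalgebra $\hor(E)$, and coassociativity gives
$\wF(\hor(E))\subseteq\hor(E)\otimes\A$.

\begin{defn}
A {\it connection} in $E$ is a hermitian linear map
$\omega\colon V\to E^1$ satisfying
\begin{equation}\label{con}
\wF\omega(\vartheta)=\sum_k\omega(\vartheta_k)\otimes c_k+1\otimes\vartheta.
\end{equation}
It is {\it multiplicative} if its multiplicative extension
$\omega^\otimes\colon V^\otimes\to E$ vanishes on $S$, and so defines a
homomorphism $\omega^\wedge\colon\Lambda\to E$. It is {\it regular} if
\begin{equation}\label{reg}
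\omega(\eta)\varphi=(-1)^{\partial\varphi}\sum_l\varphi_l\,\omega(\eta\circ a_l)
\end{equation}
for all $\eta\in V$ and $\varphi\in\hor(E)$, where
$\wF(\varphi)=\sum_l\varphi_l\otimes a_l$. Its {\it curvature} is
$R_\omega=d\omega-\omega^\otimes\delta$.
\end{defn}

Four $G$-algebras will be used. The first is the calculus $\Omega(P)$ on a
quantum principal $G$-bundle $P$ over a quantum space $M$. For it the
above notions are those of \cite{D2,D3}. The basic part of $\Omega(P)$ is
by definition $\Omega(M)$, and $Z(M)$ is the graded centre of $\Omega(M)$.
Their cohomology algebras are $H(M)$ and $\HZ(M)$.

The second is $\Lambda$, with the restriction of $\widehat{\phi}$. By (a),
the inclusion $V\subseteq\Lambda$ is a connection.

The third is the free differential algebra $\Omega$ on $V$, that is, the
tensor algebra on $V\oplus dV$ with $V$ in degree $1$. Its involution
extends that of $V$. Its action $\wad\colon\Omega\to\Omega\grten\Gs$ is the
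homomorphism of differential algebras given by
$$\wad(\vartheta)=\varpi(\vartheta)+1\otimes\vartheta.$$
The axioms need only be checked on $V$, where they follow from (a). The
basic part of $\Omega$ is denoted by $\daleth$.

The fourth is the cylinder over $\Omega(P)$. Let $\mathbb{C}[t,dt]$ be the
graded-commutative algebra of polynomial forms on the line, with $t^*=t$.
For a graded-differential algebra $B$ put
$B[t,dt]=\mathbb{C}[t,dt]\grten B$. For real $s$, the substitution
$t=s$, $dt=0$ is a homomorphism $u\mapsto u|_s$ of differential algebras.
The cylinder is $\Omega(P)[t,dt]$, with the action $\id\otimes\wF$. An
element of it is basic, or horizontal, exactly when all its coefficients
are.

\section{Quantum Characteristic Classes}

\subsection{The General Case}

\begin{lem}\label{lem:ext}
A connection $\omega$ in a $G$-algebra $E$ has a unique extension to a
homomorphism $\wom\colon\Omega\to E$ of differential algebras. This
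extension is hermitian, and $\wF\wom=(\wom\otimes\id)\wad$.
\end{lem}
\begin{proof}
Since $\Omega$ is free, homomorphisms of differential algebras out of it
correspond to their restrictions to $V$. The homomorphisms $\wom$ and
${*}\wom{*}$ agree on $V$ because $\omega$ is hermitian. The homomorphisms
$\wF\wom$ and $(\wom\otimes\id)\wad$ agree on $V$ by \eqref{con}.
\end{proof}

\begin{lem}\label{lem:cyl}
If $u\in B[t,dt]$ is closed, then the cocycles $u|_0$ and $u|_1$ are
cohomologous in $B$.
\end{lem}
\begin{proof}
Write $u=a(t)+dt\,b(t)$. The coefficient of $dt$ in $du=0$ gives
$a'(t)=d_Bb(t)$. Hence $a(1)-a(0)=d_B\int_0^1b(s)\,ds$.
\end{proof}

\begin{thm}\label{thm:gen}
{\rm(i)} Every connection $\omega$ on $P$ extends uniquely to a
homomorphism $\wom\colon\Omega\to\Omega(P)$ of differential algebras. It is
hermitian, intertwines $\wad$ and $\wF$, and maps $\daleth$ into
$\Omega(M)$.

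\smallskip
{\rm(ii)} The induced *-homomorphism $W\colon H(\daleth)\to H(M)$ is the
same for all connections.
\end{thm}
\begin{proof}
Part (i) is Lemma~\ref{lem:ext}. Let $\omega$ and $\tau$ be two connections
on $P$. Condition \eqref{con} is affine, so
\begin{equation}\label{Theta}
\Theta=(1-t)\omega+t\tau
\end{equation}
is a connection in the cylinder. If $w\in\daleth$ is closed, then by
Lemma~\ref{lem:ext} the element $u=\wTh(w)$ is closed and basic, and so lies
in $\Omega(M)[t,dt]$. By uniqueness, $u|_0=\wom(w)$ and
$u|_1=\widehat{\tau}(w)$. Now apply Lemma~\ref{lem:cyl}.
\end{proof}

\subsection{The Regular Universal Algebra}

Put $R(\vartheta)=d\vartheta-\delta(\vartheta)\in\Omega^2$. Then
$R(\vartheta)^*=R(\vartheta^*)$, and $\wom R=R_\omega$ for every connection
$\omega$.

\begin{lem}\label{lem:R}
We have $\wad R(\vartheta)=\sum_kR(\vartheta_k)\otimes c_k$.
\end{lem}
\begin{proof}
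Let $q\colon\Omega\to\Lambda$ be the extension of the connection
$V\subseteq\Lambda$. By the choice of $\delta$ we have $qR=0$. So
$(q\otimes\id)\wad R(\vartheta)=0$, by Lemma~\ref{lem:ext}. As $q$ is
injective in degrees $0$ and $1$, the element $\wad R(\vartheta)$ reduces to
its component in $\Omega^2\otimes\A$. Because $\delta$ is an intertwiner,
this component is $\sum_k(d\vartheta_k-\delta(\vartheta_k))\otimes c_k$.
\end{proof}

Following \cite{D3}, let $\K\subseteq\Omega$ be the ideal generated by $S$
and by the elements
\begin{align*}
j_3(\eta,\vartheta)&=\eta R(\vartheta)-\sum_kR(\vartheta_k)(\eta\circ c_k),\\
j_4(\eta,\vartheta)&=R(\eta)R(\vartheta)-\sum_kR(\vartheta_k)R(\eta\circ c_k),
\end{align*}
where $\eta,\vartheta\in V$, and put $\Omega_*=\Omega/\K$. For
$\Gs=\Gamma^\wedge$ the ideal $S$ is generated by its quadratic part, which
is the form in which the definition is written there. The relations $S$ and
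$j_4$ yield homomorphisms $\Lambda\to\Omega_*$ and
$R\colon\Sigma\to\Omega_*$, and hence a linear map
$$m\colon\Sigma\otimes\Lambda\to\Omega_*,\qquad m(x\otimes\eta)=R(x)\eta.$$

The algebra $\Omega$ is also freely generated by $V\oplus R(V)$. Let $\I$ be
the ideal generated by $V$. It contains all elements of odd degree, and
$d\vartheta\equiv R(\vartheta)$ modulo $\I$. The Leibniz rule now gives
\begin{equation}\label{modI}
dS\subseteq\I,\qquad dj_3-j_4\in\I,\qquad dj_4\in\I.
\end{equation}
Indeed, every term in the differential of a product of at least two
elements of $V$ retains a factor from $V$. Modulo $\I$, differentiating
$j_3$ just replaces $\eta$ and $\eta\circ c_k$ by their images under $R$.
Finally, $dj_4$ is odd.

\begin{pro}\label{pro:str}
{\rm(i)} The map $m$ is bijective.

\smallskip
{\rm(ii)} The ideal $\K$ is invariant under $*$, $\wad$ and $d$. Hence
$\Omega_*$ is a $G$-algebra.

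\smallskip
{\rm(iii)} We have $\hor(\Omega_*)=R(\Sigma)$. The basic part $\beth$ of
$\Omega_*$ equals $R(I(\Sigma))$, and $d$ vanishes on it. Thus
$H(\beth)=\beth\cong I(\Sigma)$ as *-algebras.
\end{pro}
\begin{proof}
Define a *-homomorphism $h\colon\Omega\to\Sigma$ by $h(\vartheta)=0$ and
$hR(\vartheta)=\vartheta$. Consider the *-homomorphism
$$\Psi=(h\otimes\id)\wad\colon\Omega\to\Sigma\otimes\Gs.$$
By Lemma~\ref{lem:R},
$$\Psi(\vartheta)=1\otimes\vartheta,\qquad
\Psi R(\vartheta)=\varpi(\vartheta).$$
The first formula shows that $\Psi$ kills $S$. The second shows that it
kills $j_4$, since $\varpi$ is well defined on $\Sigma$. By \eqref{comm},
$$\Psi j_3(\eta,\vartheta)=\sum_k\vartheta_k\otimes
\bigl(\eta c_k-c_k^{(1)}(\eta\circ c_k^{(2)})\bigr)=0.$$
So $\Psi$ is defined on $\Omega_*$.

(i) The relations $j_3$ move all factors $R(\vartheta)$ to the left, so $m$
is onto. On the other hand $\Psi m(x\otimes\eta)=\varpi(x)(1\otimes\eta)$,
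whence
\begin{equation}\label{inv}
(\id\otimes p)\Psi m=\id.
\end{equation}
Therefore $m$ is bijective and $\Psi$ is injective on $\Omega_*$. In other
words,
$$\K=\ker\Psi.$$

(ii) The kernel of a *-homomorphism is *-invariant. Coassociativity gives
$(\Psi\otimes\id)\wad=(\id\otimes\widehat{\phi})\Psi$, and so
$\wad(\K)\subseteq\K\otimes\Gs$. The ideal $\ker h$ contains $\I$ and the
elements $j_4$. Thus it contains the generators of $\K$ and, by
\eqref{modI}, their differentials. Hence $h(\K+d\K)=0$, and
$$\Psi(d\K)=(h\otimes\id)\,d\,\wad(\K)\subseteq h(\K+d\K)\otimes\Gs=0.$$

(iii) If $w\in\Omega_*$ is horizontal, then $\Psi(w)\in\Sigma\otimes\A$, and
\eqref{inv} gives $w\in R(\Sigma)$. Conversely, by Lemma~\ref{lem:R} we have
$\wad R=(R\otimes\id)\varpi$ on $\Sigma$, so $R(\Sigma)$ is horizontal. As
$R$ is injective, the same formula shows that $R(x)$ is basic exactly when
$x\in I(\Sigma)$. Consequently the complex $\beth$ lies in even degrees, and
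its differential is zero.
\end{proof}

\subsection{The Regular Case}

To repeat the proof of Theorem~\ref{thm:gen}, we need to know that $\wTh$
passes to $\Omega_*$. This follows from a grading argument.

\begin{lem}\label{lem:grad}
Let $\omega$ be a regular and multiplicative connection in a $G$-algebra
$E$, and put $E_n=\hor(E)\,\omega^\wedge(\Lambda^n)$. Then
$E_kE_n\subseteq E_{k+n}$, and the sum of the spaces $E_n$ is direct.
\end{lem}
\begin{proof}
The inclusion follows from \eqref{reg}. Let
$x=\sum_i\varphi_i\omega^\wedge(\eta_i)$, with $\varphi_i$ horizontal and
$\eta_i\in\Lambda^n$. By \eqref{con}, the element $\wF(x)$ has degree at
most $n$ in the second factor, and its part of degree $n$ is
$\sum_i\wF(\varphi_i)(1\otimes\eta_i)$. The map $\id\otimes p$ sends this
part to $\sum_i\varphi_i\otimes\eta_i$, so it vanishes only if $x=0$. Hence
a relation $x_0+\dots+x_n=0$ with $x_j\in E_j$ forces $x_n=0$.
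\end{proof}

\begin{lem}\label{lem:reg}
{\rm(i)} If $\omega$ is a regular and multiplicative connection in a
$G$-algebra $E$, then $\wom(\K)=0$.

\smallskip
{\rm(ii)} If $\omega$ and $\tau$ are regular and multiplicative connections
on $P$, then the connection \eqref{Theta} in the cylinder is regular and
multiplicative.
\end{lem}
\begin{proof}
(i) Multiplicativity gives $\wom(S)=0$. By Lemmas~\ref{lem:ext}
and~\ref{lem:R} we have
$\wF R_\omega(\vartheta)=\sum_kR_\omega(\vartheta_k)\otimes c_k$. So
\eqref{reg}, applied to $\varphi=R_\omega(\vartheta)$, gives $\wom(j_3)=0$.
Then $\wom(dj_3)=0$ too, and \eqref{modI} gives $\wom(j_4)\in\wom(\I)$. But
$\wom$ sends $R(V)$ into $E_0$ and $V$ into $E_1$. Hence $\wom(j_4)\in E_0$,
while $\wom(\I)\subseteq\sum_{n\geq1}E_n$. By Lemma~\ref{lem:grad},
$\wom(j_4)=0$.

(ii) Condition \eqref{reg} is linear in the connection, and $t$, $dt$ are
basic and graded-central. So $\Theta$ is regular. Next, write
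$\Theta=\omega+t\lambda$. By \eqref{con}, the map $\lambda=\tau-\omega$
has horizontal values. Apply Lemma~\ref{lem:grad} to $\omega$ and
$E=\Omega(P)$. For $z\in S$ of degree $n$ it gives
$$\Theta^\otimes(z)=\sum_{j=0}^nt^jx_j,\qquad x_j\in E_{n-j}.$$
Setting $t=1$ we find $\sum_jx_j=\tau^\otimes(z)=0$. The sum is direct, so
all $x_j$ vanish.
\end{proof}

\begin{thm}\label{thm:reg}
{\rm(i)} Every regular and multiplicative connection $\omega$ on $P$
extends uniquely to a homomorphism $\wom\colon\Omega_*\to\Omega(P)$ of
differential algebras. It is hermitian, intertwines $\wad$ and $\wF$,
satisfies $\wom R=R_\omega$, and maps $\beth$ into the closed elements of
$Z(M)$.

\smallskip
{\rm(ii)} The induced *-homomorphism
$$W\colon I(\Sigma)\cong H(\beth)\to\HZ(M)$$
is the same for all regular and multiplicative connections. It sends an
invariant polynomial to the class of its value on the curvature.
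\end{thm}
\begin{proof}
The extension and its first three properties come from
Lemmas~\ref{lem:ext} and~\ref{lem:reg}(i). Let $\tau$ be another regular and
multiplicative connection, possibly equal to $\omega$. By
Lemma~\ref{lem:reg}, the map $\wTh$ is defined on $\Omega_*$. For
$w\in\beth$ the element $u=\wTh(w)$ is basic, and it is closed by
Proposition~\ref{pro:str}(iii).

By \eqref{reg}, the values of $\Theta$ graded-commute with $\Omega(M)$. The
graded commutant of a differential subalgebra is again a differential
subalgebra. So the whole image of $\wTh$ graded-commutes with $\Omega(M)$,
and therefore $u\in Z(M)[t,dt]$. By Lemma~\ref{lem:cyl}, the forms
$u|_0=\wom(w)$ and $u|_1=\widehat{\tau}(w)$ are cohomologous cocycles of
$Z(M)$. The last assertion follows from $\wom R=R_\omega$.
\end{proof}

\section{Concluding Examples \& Remarks}

\noindent{\it The Twisted Derivation}

\medskip
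The operator $L\colon\Omega\to\Omega(P)$ of \cite{D3} is defined by
$L(\vartheta)=0$, $L(d\vartheta)=\lambda(\vartheta)$ and
$$L(xy)=L(x)\widehat{\tau}(y)+(-1)^{\partial x}\wom(x)L(y),$$
where $\lambda=\tau-\omega$. It need not vanish on $\K$, even classically.
Take $G=U(1)^2$ and a trivial bundle over a surface, with the ordinary
calculi. Then $\delta=0$, and all connections are regular and
multiplicative. For a basis $\zeta_1,\zeta_2$ of $V$ we have
$j_3(\zeta_1,\zeta_2)=\zeta_1\,d\zeta_2-d\zeta_2\,\zeta_1$, and
$$Lj_3(\zeta_1,\zeta_2)=-\omega(\zeta_1)\lambda(\zeta_2)
-\lambda(\zeta_2)\tau(\zeta_1)=\lambda(\zeta_1)\lambda(\zeta_2).$$
This is in general nonzero. So $L$ does not treat both levels at once, as
the cylinder does.

\medskip
\noindent{\it The Covariant Derivative}

\medskip
Proposition~3.15 of \cite{D3} also mentions an antiderivation $D$ of
$\Omega_*$ with $D\vartheta=R(\vartheta)$ and $DR(\vartheta)=0$. It is easily
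recovered. Grade $\Omega$ by the number of factors from $R(V)$. The ideal
$\K$ is homogeneous, so every homogeneous component of $d$ preserves it. The
component of degree $+1$ is $D$, and the others take values in $\I$.

The horizontal projection $h_\omega$ of \cite{D2} is the projection of
$\Omega(P)$ onto $E_0$ along the other spaces $E_n$, so it kills $\wom(\I)$.
For the covariant derivative $D_\omega=h_\omega d$ we obtain
$$D_\omega\wom=h_\omega\wom D.$$
On $V$ and on $R(\Sigma)$ this is the identity $D_\omega\wom=\wom D$ stated
in \cite{D3}. On general elements the projection cannot be omitted. In the
example above, $\wom D(\zeta_1\zeta_2)$ is not horizontal when
$R_\omega\neq0$.

\medskip
\noindent{\it Transversal Connections}

\medskip
A further variant of the Weil homomorphism is given in Proposition~3.2 of
\cite{D3}, and the cylinder covers it too. Let
$\psi\colon V\to\Omega^n(P)$ be any map intertwining $\varpi$ with the
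$\Omega(P)\otimes\A$-component of $\wF$. Put
$$v_{\psi,\omega}=\langle\omega,\psi\rangle-(-1)^n\langle\psi,\omega\rangle,$$
where $\langle\alpha,\beta\rangle$ is $(\alpha\otimes\beta)\delta$ followed
by the product. Let $\K_\omega$ be the ideal generated by the values of all
these maps. Suppose that $\mathcal{X}$ is a real affine space of connections,
each satisfying $\K_\omega\cap\hor(\Omega(P))=0$. The assertion is that, for
every invariant $x\in V^\otimes$, the form $R_\omega^\otimes(x)$ is closed
and its class in $H(M)$ is the same for all $\omega\in\mathcal{X}$.

To see this, take $\omega,\tau\in\mathcal{X}$ and put
$\omega_s=\omega+s\lambda$. By Lemma~\ref{lem:R}, the element
$u=R_\Theta^\otimes(x)$ is basic, and hence so is $du=a(t)+dt\,b(t)$. Now
$$dR_\Theta=\langle\Theta,d\Theta\rangle-\langle d\Theta,\Theta\rangle
=v_{d\omega_t,\omega_t}-dt\,v_{\lambda,\omega_t},$$
where $d\omega_t=d\omega+t\,d\lambda$. So for every real $s$ the forms $a(s)$
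and $b(s)$ lie in $\K_{\omega_s}\cap\Omega(M)=0$. Thus $u$ is closed, and
Lemma~\ref{lem:cyl} applies.

\end{document}
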